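\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title[Optimal error terms for weakly integrable functions]{Optimal error terms in ergodic theorems\\for weakly integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a hypothesis on pair correlations due to Haynes, we determine exactly which error terms are valid in the pointwise ergodic theorem for trimmed Birkhoff sums of weakly integrable functions. Our criterion is necessary and sufficient for every rate of decay of the correlations. We also show that the error term previously stated for this problem is false.
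\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a measure preserving transformation of a probability space $(X,\mu)$ and let $f:X\to[0,\infty)$ be measurable. For $r\ge0$ write $S_N^{(r)}(x)$ for what remains of the sum $\sum_{n=0}^{N-1}f(T^nx)$ after its $r$ largest terms are removed. If $T$ is ergodic and $f$ is not integrable then, by a theorem of Aaronson \cite{Aa}, no normalization makes $S_N^{(0)}$ converge a.e.\ to $1$. Trimming can restore convergence. Mori \cite{Mo} treated independent summands, and Diamond and Vaaler \cite{DV} proved that the partial quotients of almost every real number satisfy $S_N^{(1)}\sim N\log N/\log 2$. Laws of this kind have since been found for $\psi$-mixing processes by Aaronson and Nakada \cite{AN}, and for exponentially mixing smooth systems by Auer and Liu \cite{AL}.

Haynes \cite{Ha} took up the question of error terms, assuming only some control of pair correlations. His hypothesis is that $f$ is constant on the atoms of a countable partition $\{A_i\}$ satisfying
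\begin{equation}\label{hyp1}
\sum_{n=1}^N\left(\frac{\mu(A_i\cap T^{-n}A_j)}{\mu(A_i)\mu(A_j)}-1\right)\le g(N)\quad\text{for all }i,j,N.
\end{equation}
(We comment below on the range of summation.) Our aim is to find the best error term which this hypothesis allows.

Throughout the paper $g:\N\to[0,\infty)$ is non-decreasing and $\gamma(N)=g(N)/N$ is non-increasing. Any $g(N)=O(N)$ has a majorant of this kind, namely $\sup_Mg(M)\min(1,N/M)$. The letter $\psi$ denotes a positive non-decreasing function, and
\[u(t)=\mu\{f>t\},\qquad F(t)=\int_0^tu(s)\,ds=\int_X\min(f,t)\,d\mu.\]
We write $f\in\mathrm L^{p,w}$ if $u(t)\ll t^{-p}$, so that $\mathrm L^{1,w}$ consists of the weakly integrable functions. For our upper bounds we need only the following consequence of \eqref{hyp1}, which makes no reference to a partition:
\begin{equation}\label{hyp2}
\sum_{n=1}^N\mu\{f>t,\ f\circ T^n>t\}\le(N+g(N))\,u(t)^2\quad\text{for all }t\ge0,\ N\in\N.
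\end{equation}

\begin{theorem}\label{thmmain}
Suppose that $f\in\mathrm L^{1,w}$ and that \eqref{hyp2} holds. If
\begin{equation}\label{test}
\sum_{N\ge3}\frac{\log\log N+\gamma(N)\log N}{N\psi(N)^2}<\infty
\end{equation}
then for a.e.\ $x\in X$,
\[\sum_{n=0}^{N-1}f(T^nx)=NF(N)+\max_{0\le n<N}f(T^nx)+o(N\psi(N)).\]
\end{theorem}

Condition \eqref{test} is also necessary. Theorem \ref{thmexamples} below shows that for every pair $g,\psi$ for which the series diverges, the conclusion fails for some mixing system satisfying \eqref{hyp1}. Two special cases are worth recording.

\begin{corollary}\label{cormain}
Suppose that $f\in\mathrm L^{1,w}$ and that \eqref{hyp2} holds.
\begin{itemize}
\item[(a)] If $g(N)\ll N\log\log N/\log N$ then for every $\epsilon>0$,
\[S_N^{(1)}=NF(N)+o\left(N(\log N)^{1/2}(\log\log N)^{1+\epsilon}\right)\quad\text{a.e.}\]
\item[(b)] If $u(t)\sim c/t$ with $c>0$, and $\sum g(N)/(N^2\log N)<\infty$, then $S_N^{(1)}\sim cN\log N$ a.e.
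\end{itemize}
\end{corollary}

One cannot take $\epsilon=0$ in (a), even if $g=0$, and the condition on $g$ in (b) cannot be weakened. For comparison, \cite[Theorem 1]{Ha} requires $g(N)=o(N^{1/2})$ and a regularity condition on the tail of $f$. The theorem of Aaronson and Nakada \cite[Theorem 1.1]{AN} covers more general tails. For those in (b) it gives the error $o(N\log N)$, assuming $\psi$-mixing with coefficients satisfying $\sum\vartheta(n)/n<\infty$. That assumption implies \eqref{hyp2} with $g(N)=\sum_{n\le N}\vartheta(n)$ and $\sum g(N)/N^2<\infty$.

For bounded $g$ the error term stated in \cite{Ha} is $O(N^{2/3}\log^{5/3+\epsilon}N)$, which is much smaller than ours, so an explanation is needed. (We refer to the arXiv version.) The sum in \eqref{hyp1} is printed there as starting at $n=0$. Taking $i=j$ and $N=1$ then gives $\mu(A_i)\ge1/(g(1)+2)$, so the partition is finite and $f$ is bounded. For unbounded functions, and for the application to continued fractions, the sum must therefore start at $n=1$. But with this reading the stated error term is false. In the second moment computation of \cite[Section 2]{Ha} the diagonal terms contribute $N\int f_nf_{n'}\,d\mu$, and the factor $N$ is missing. The correct result for continued fractions is as follows.

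\begin{theorem}\label{thmcf}
Let $r\ge1$, and let $S_N^{(r)}(x)$ be the sum of the first $N$ partial quotients of $x$ with the $r$ largest removed. If $\sum1/(N\psi(N)^{r+1})<\infty$ then for a.e.\ $x$,
\[S_N^{(r)}(x)=\frac{N\log N}{\log 2}+o(N\psi(N)).\]
If the series diverges then for a.e.\ $x$,
\[\limsup_{N\to\infty}\frac{S_N^{(r)}(x)-N\log N/\log2}{N\psi(N)}=+\infty.\]
\end{theorem}

The main term in \cite[Corollary 1]{Ha} is $N\log N/\log2+O(N\log\log N)$. So, whether or not the largest term is removed, the error in that corollary exceeds $N(\log N)^{1/2}$ infinitely often. The series in Theorem \ref{thmcf} is the one familiar from the independent case \cite{Mo}, and related counts of large terms appear in \cite{AN} and in the work of Dolgopyat and Liu \cite{DL} on expanding circle maps. Note that the threshold for $r=1$ is smaller, by a factor $(\log\log N)^{1/2}$, than what pair correlations alone can give.

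Next we consider functions with arbitrary tails. Put $\omega(v)=v$ for $0\le v\le1$ and $\omega(v)=v^{1/2}(1+\log v)$ for $v\ge1$.

\begin{theorem}\label{thmgeneral}
Suppose that \eqref{hyp2} holds. Let $\tau:\N\to(0,\infty]$ be non-decreasing with $\sum Nu(\tau(N))^2<\infty$, and let
\[\Delta(N)=\int_0^{\tau(N)}\omega(Nu(t))\,dt+F(\tau(N))\,N^{1/2}\sum_{1\le 2^j\le N}g(2^j)^{1/2}.\]
If $\Psi$ is positive and non-decreasing and $\sum_k\Delta(2^{k+1})^2/\Psi(2^k)^2<\infty$, then
\[S_N^{(1)}=NF(\tau(N))+o(\Psi(N))\quad\text{a.e.}\]
\end{theorem}

This takes the place of \cite[Theorem 2]{Ha}, without its regularity conditions. If $u(t)\ll1/\phi(t)$ with $\phi$ continuous and increasing to infinity, one may take $\tau(N)=\phi^{-1}(N\log^{1/2+\epsilon}N)$ and $\Psi(N)=\Delta(2N)\log^{1/2+\epsilon}N$ for large $N$. For power tails we obtain the following.

\begin{corollary}\label{corpower}
Suppose that $f\in\mathrm L^{p,w}$ and that \eqref{hyp2} holds.
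\begin{itemize}
\item[(a)] If $1<p<2$, $g(N)\ll N^{2/p-1}$ and $\sum1/(N\psi(N)^2)<\infty$, then
\[S_N^{(1)}=N\int_Xf\,d\mu+o(N^{1/p}\psi(N))\quad\text{a.e.}\]
\item[(b)] If $0<p<1$ and $\sum1/(N\psi(N)^{2p})<\infty$, then $S_N^{(1)}=o(N^{1/p}\psi(N))$ a.e.
\end{itemize}
\end{corollary}

For $3/2<p<2$ this saves a power of $N$ over the error term stated in \cite[Theorem 2]{Ha}. Our last result shows that the series in Theorem \ref{thmmain} and Corollary \ref{corpower} are exactly the right ones. We make no claim of optimality for Theorem \ref{thmgeneral} beyond these cases.

\begin{theorem}\label{thmexamples}
Let $g$ and $\psi$ be given, and let $\nu$ be a probability measure on $\N$ with $\nu((t,\infty))\asymp t^{-p}$ for $t\ge1$. In each case below there is a mixing system $(X,\mu,T)$ and a function $f$ with distribution $\nu$, whose level sets satisfy \eqref{hyp1}, with the stated property.
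\begin{itemize}
\item[(a)] If $p=1$ and the series \eqref{test} diverges, then for every $r\ge0$,
\[\limsup_{N\to\infty}\frac{S_N^{(r)}-NF(N)}{N\psi(N)}=+\infty\quad\text{a.e.}\]
If $\sum\log\log N/(N\psi(N)^2)=\infty$, the functions $f\circ T^n$ can be taken to be pairwise independent.
\item[(b)] If $1<p<2$ and $\sum1/(N\psi(N)^2)=\infty$, then the $f\circ T^n$ are pairwise independent and $\limsup(S_N^{(r)}-N\int f\,d\mu)/(N^{1/p}\psi(N))=+\infty$ a.e.\ for every $r\ge0$.
\item[(c)] If $0<p<1$ and $\sum1/(N\psi(N)^{2p})=\infty$, then the $f\circ T^n$ are independent and $\limsup S_N^{(1)}/(N^{1/p}\psi(N))=\infty$ a.e.
\end{itemize}
\end{theorem}

The main new tool is a weak type maximal inequality for trimmed sums (Lemma \ref{lemweak}). It handles about $\log\log N$ dyadic ranges of $N$ at the price of one. Several other ingredients are borrowed. The observation that at most one term is very large comes from \cite{DV} and is also used in \cite{Ha}. The proof of Theorem \ref{thmgeneral} uses the dyadic method of G\'al and Koksma \cite{GK}, applied one level of $f$ at a time, in the spirit of Rio \cite{Ri}. Block constructions of stationary counterexamples are well known in connection with the central limit theorem \cite{He,Ja}.

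\section{Proofs of Theorem \ref{thmmain} and Corollary \ref{cormain}}
Let $K_N(t)=\#\{0\le n<N:f(T^nx)>t\}$. Our starting point is the identity
\begin{equation}\label{layer}
S_N^{(r)}=\int_0^\infty(K_N(t)-r)_+\,dt.
\end{equation}
Put $\kappa=1+g(1)$, so that $N+g(N)\le\kappa N$. With $A=\{f>t\}$ we have
\[\int_XK_N(t)(K_N(t)-1)\,d\mu=2\sum_{D=1}^{N-1}\sum_{n=1}^D\mu(A\cap T^{-n}A),\]
and so \eqref{hyp2} gives
\begin{align}
\int_XK_N(t)(K_N(t)-1)\,d\mu&\le\kappa N^2u(t)^2,\label{pairs}\\
\|K_N(t)-Nu(t)\|_2^2&\le Nu(t)+2Ng(N)u(t)^2.\label{variance}
\end{align}
We will use the maximal ergodic theorem in two standard forms \cite[Chapter 1]{Kr}. For any measure preserving $T$, the function $h^*=\sup_NN^{-1}|\sum_{n<N}h\circ T^n|$ satisfies $\mu\{h^*>\lambda\}\le\|h\|_1/\lambda$ and $\|h^*\|_2\le2\|h\|_2$.

\begin{lemma}\label{lemweak}
If \eqref{hyp2} holds then for $0\le a<b$ and $\lambda>0$,
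\[\mu\left\{\sup_{N\ge1}\frac1N\int_a^b(K_N(t)-1)_+\,dt>\lambda\right\}\le\frac{16\kappa}{\lambda^2}\left(\int_a^bu(t)\,dt\right)^2.\]
\end{lemma}
\begin{proof}
Fix $t$, and let $A=\{f>t\}$ and $H_t=\sup_N(K_N(t)-1)_+/N$. We first claim that
\begin{equation}\label{onelevel}
\mu\{H_t>\lambda\}\le4\kappa u(t)^2/\lambda^2.
\end{equation}
We may assume that $\lambda<1$. Let $A'$ be the set of points of $A$ which return to $A$ within time $2/\lambda$. By \eqref{hyp2} we have $\mu(A')\le2\kappa u(t)^2/\lambda$. Suppose that $K_N(t)-1>\lambda N$. The gaps between the successive visits to $A$ before time $N$ have total length less than $N$, so at most $\lambda N/2$ of them are longer than $2/\lambda$. Hence there are more than $\lambda N/2$ visits to $A'$ before time $N$. By the maximal ergodic theorem $\mu\{H_t>\lambda\}\le2\mu(A')/\lambda$, which proves \eqref{onelevel}.

It follows that for any measurable set $B$,
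\[\int_BH_t\,d\mu\le\int_0^\infty\min\left(\mu(B),\frac{4\kappa u(t)^2}{s^2}\right)ds=4\kappa^{1/2}u(t)\mu(B)^{1/2}.\]
Take $B=\{\int_a^bH_t\,dt>\lambda\}$, which contains the set in the lemma, and integrate over $t$. This gives $\lambda\mu(B)\le4\kappa^{1/2}\mu(B)^{1/2}\int_a^bu(t)\,dt$, as required.
\end{proof}

For the rest of this section we assume \eqref{hyp2} and $u(t)\ll1/t$. Put
\[P_m=2^{2^m},\qquad\gamma_m=\gamma(P_m),\qquad\psi_m=\psi(P_m),\]
and given $N$ let $m$ be defined by $P_m\le N<P_{m+1}$, so that $m\asymp\log\log N$. The sums of $(\log\log N)/N$ and $(\log N)/N$ over this range have orders $m2^m$ and $4^m$. Since $1/\psi^2$ and $\gamma/\psi^2$ are non-increasing, the two parts of \eqref{test} converge if and only if
\begin{equation}\label{test2}
\sum_m\frac{m2^m}{\psi_m^2}<\infty\qquad\text{and}\qquad\sum_m\frac{4^m\gamma_m}{\psi_m^2}<\infty,
\end{equation}
respectively. We will split the integral \eqref{layer} at $8^{-m}N$ and $2^mN$. The next lemma deals with the two outer pieces.

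\begin{lemma}\label{lemouter}
For a.e.\ $x$ we have $K_N(2^mN)\le1$ for all large $N$. Furthermore there are functions $L_m\ge0$ $(m\ge2)$ with $\|L_m\|_2\ll1+2^m\gamma_{m-1}^{1/2}$ such that, for each $r\ge1$ and $P_m\le N<P_{m+1}$,
\begin{equation}\label{low}
\frac1N\int_0^{8^{-m}N}(K_N(t)-r)_+\,dt=F(N)+O_r(L_m+m).
\end{equation}
\end{lemma}
\begin{proof}
If $2^k\le N<2^{k+1}$ then $2^m\le k<2^{m+1}$ and $K_N(2^mN)\le K_{2^{k+1}}(2^{m+k})$. By \eqref{pairs} the latter exceeds $1$ on a set of measure $\ll4^{-m}\ll k^{-2}$. The first claim follows from the Borel--Cantelli Lemma.

For the second, fix $t$ and $M,q\in\N$, write $u=u(t)$, and let $Z=\sup_{l\ge1}|K_{lM}(t)/(lM)-u|$. The maximal theorem for $T^M$, together with \eqref{variance}, gives
\[\|Z\|_2\le2\|K_M(t)/M-u\|_2\ll(u/M)^{1/2}+u\gamma(M)^{1/2}.\]
If $lM\le N<(l+1)M$ with $l\ge q$ then, since $K_N(t)$ is monotone in $N$,
\[\frac{l}{l+1}(u-Z)\le\frac{K_N(t)}N\le\frac{l+1}l(u+Z).\]
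Thus $|K_N(t)/N-u|\le2Z+u/q$, and
\begin{equation}\label{supbound}
\Big\|\sup_{N\ge qM}|K_N(t)/N-u|\Big\|_2\ll(u/M)^{1/2}+u\gamma(M)^{1/2}+u/q.
\end{equation}
Now define
\[L_m=\max_{P_m\le N<P_{m+1}}\int_0^{8^{-m}N}|K_N(t)/N-u(t)|\,dt.\]
Then \eqref{low} holds, because $F(N)-F(8^{-m}N)\ll m$. For $0<t<P_{m+1}$ we apply \eqref{supbound} with $q=2^m$ and $M=\lfloor2^{-m}\max(P_m,8^mt)\rfloor$. Every $N$ for which $t$ contributes to the integral above satisfies $N\ge qM$. Also $M\ge P_{m-1}$ and $M\ge4^mt/2$. Minkowski's inequality therefore gives
\[\|L_m\|_2\ll\int_0^{P_{m+1}}\left(\min\Big(1,\frac1{2^mt}\Big)+u(t)\big(\gamma_{m-1}^{1/2}+2^{-m}\big)\right)dt\ll1+2^m\gamma_{m-1}^{1/2}.\qedhere\]
\end{proof}

To prove Theorem \ref{thmmain}, assume \eqref{test2}. Then $m=o(\psi_m)$ and $\sum\|L_m\|_2^2/\psi_m^2<\infty$, so that $L_m=o(\psi_m)$ a.e. By \eqref{layer}, Lemma \ref{lemouter} and the inequality $\psi_m\le\psi(N)$, it remains to show that
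\[R_m=\max_{P_m\le N<P_{m+1}}\frac1N\int_{8^{-m}N}^{2^mN}(K_N(t)-1)_+\,dt=o(\psi_m)\quad\text{a.e.}\]
Cover $[P_m,P_{m+1})$ by $\lceil2^m/m\rceil$ intervals of the form $[Q,2^mQ)$. For $N$ in one of them the range of integration lies in $[8^{-m}Q,4^mQ]$, over which the integral of $u$ is $\ll m$. One application of Lemma \ref{lemweak} to each interval shows that for every $\epsilon>0$,
\[\mu\{R_m>\epsilon\psi_m\}\ll\frac{2^m}m\cdot\frac{m^2}{\epsilon^2\psi_m^2}.\]
This is summable by \eqref{test2}, and the Borel--Cantelli Lemma completes the proof.

Corollary \ref{cormain} follows on taking $\psi(N)=(\log N)^{1/2}(\log\log N)^{1+\epsilon}$ in (a), and $\psi(N)=\log N$ in (b), for large $N$.

\section{Proof of Theorem \ref{thmcf}}
Let $T$ be the Gauss map, $\mu$ the Gauss measure, and $f=a_1$ the first partial quotient. Then $u(t)=\log_2(1+1/(\lfloor t\rfloor+1))$ and $F(N)=\log_2(N+1)$. We use the following classical facts \cite[Section 1.3]{IK}. There are constants $C>1$ and $\rho<1$ such that, for $A\in\sigma(a_1,\dots,a_k)$, Borel sets $B$, and $n\ge0$,
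\begin{equation}\label{gauss}
\begin{gathered}
|\mu(A\cap T^{-k-n}B)-\mu(A)\mu(B)|\le C\rho^n\mu(A)\mu(B),\\
\mu(A\cap T^{-k}B)\ge C^{-1}\mu(A)\mu(B).
\end{gathered}
\end{equation}
Hence \eqref{hyp2} holds with $g$ constant, and for each fixed $s\ge1$ and all $N\ge s$,
\begin{equation}\label{factorial}
\int_X\binom{K_N(t)}s\,d\mu\asymp_s(Nu(t))^s.
\end{equation}
In Lemma \ref{lemouter} we now have $\|L_m\|_2\ll1$, so $L_m=o(m)$ a.e.

Fix $\beta$ with $1/(r+2)<\beta<1/(r+1)$. Since $(K-r-1)_+^{r+2}\le(r+2)!\binom K{r+2}$, we see from \eqref{factorial} that $\|(K_N(t)-r-1)_+\|_{r+2}\ll N/t$. For $2^m\le k<2^{m+1}$ it follows that
\[J_k=\int_{2^k8^{-m}}^{2^{k+1+m}}(K_{2^{k+1}}(t)-r-1)_+\,dt\]
satisfies $\|J_k\|_{r+2}\ll2^k\log k$. Thus $\sum_k\|J_k/(2^kk^\beta)\|_{r+2}^{r+2}<\infty$, and $J_k=o(2^kk^\beta)$ a.e. For $2^k\le N<2^{k+1}$ the middle piece of the integral \eqref{layer} for $S_N^{(r+1)}$ is at most $J_k$. Writing $M_N=S_N^{(r)}-S_N^{(r+1)}$ for the $(r+1)$st largest term, we conclude from Lemma \ref{lemouter} that
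\begin{equation}\label{cfkey}
S_N^{(r)}=\frac{N\log N}{\log2}+M_N+o(N\log^\beta N)\quad\text{a.e.}
\end{equation}

Suppose that $\sum1/(N\psi(N)^{r+1})$ converges. Then $\psi(N)^{r+1}\gg\log N$, so the error in \eqref{cfkey} is $o(N\psi(N))$. By \eqref{factorial},
\[\mu\{M_{2^{k+1}}>\epsilon2^k\psi(2^k)\}\ll_\epsilon\psi(2^k)^{-r-1}.\]
This is summable, and $M_N$ is non-decreasing, so $M_N=o(N\psi(N))$ a.e.

Now suppose that the series diverges, or equivalently that $\sum2^m/\psi_m^{r+1}=\infty$. Then also $\sum\min(1,2^m/\psi_m^{r+1})=\infty$, so we may replace $\psi(N)$ by $\max(\psi(N),(\log N)^{1/(r+1)})$. Given $\lambda>0$ let $t_k=\lambda2^{k+1}\psi(2^{k+1})$, and let $B_k$ be the event that $a_n>t_k$ for at least $r+1$ indices $n\in(2^k,2^{k+1}]$. The inequality $1_{\{K>r\}}\ge\binom K{r+1}-(r+1)\binom K{r+2}$ and \eqref{factorial} give $\mu(B_k)\gg_\lambda\psi(2^{k+1})^{-r-1}$ for large $k$. By \eqref{gauss} the conditional probability of $B_k$ given $a_1,\dots,a_{2^k}$ is at least $\mu(B_k)/C$. L\'evy's conditional Borel--Cantelli Lemma now shows that a.e.\ $x$ lies in infinitely many $B_k$. As $\lambda$ is arbitrary we have $\limsup M_N/(N\psi(N))=\infty$ a.e., and \eqref{cfkey} finishes the proof.

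\section{Proofs of Theorem \ref{thmgeneral} and Corollary \ref{corpower}}
The hypothesis on $\tau$ implies that $\sum_k4^ku(\tau(2^k))^2<\infty$. By \eqref{pairs} and the Borel--Cantelli Lemma, for a.e.\ $x$ we have $K_{2^{k+1}}(\tau(2^k))\le1$ for all large $k$. For such $k$, and $2^k\le N<Q=2^{k+1}$, it follows from \eqref{layer} that
\[|S_N^{(1)}-NF(\tau(N))|\le\int_0^{\tau(Q)}W_Q(t)\,dt,\qquad W_Q(t)=\max_{N\le Q}|(K_N(t)-1)_+-Nu(t)|.\]
We claim that, with $u=u(t)$,
\begin{equation}\label{chain}
\|W_Q(t)\|_2\ll\omega(Qu)+uQ^{1/2}\sum_{1\le2^j\le Q}g(2^j)^{1/2}.
\end{equation}
If $Qu\le1$ this follows from \eqref{pairs}, since $W_Q(t)\le(K_Q(t)-1)_++Qu$. Otherwise choose $j_0\ge0$ with $1\le2^{j_0}u<2$, and for $j_0\le j\le k+1$ put
\[Z_j=\max_{0\le l<Q/2^j}\big|K_{2^j}(t)\circ T^{l2^j}-2^ju\big|.\]
By \eqref{variance} we have $\|Z_j\|_2^2\le Qu+2Qg(2^j)u^2$. If $N\le Q$ is a multiple of $2^{j_0}$ then $[0,N)$ is a disjoint union of dyadic intervals of distinct lengths $2^j\ge2^{j_0}$, so $|K_N(t)-Nu|\le\sum_jZ_j$. Using monotonicity between consecutive multiples we obtain $W_Q(t)\le3+\sum_jZ_j$. There are at most $1+\log_2(Qu)$ values of $j$, and \eqref{chain} follows.

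By \eqref{chain} and Minkowski's inequality, $\int_0^{\tau(Q)}W_Q(t)\,dt$ has $\mathrm L^2$ norm $\ll\Delta(2^{k+1})$. The hypothesis on $\Psi$ then shows that it is $o(\Psi(2^k))$ a.e., which proves Theorem \ref{thmgeneral}.

For Corollary \ref{corpower} let $\Psi(N)=N^{1/p}\psi(N)$. In part (a) take $\tau=\infty$. Since $1<p<2$ the integral $\int_0^\infty\omega(s^{-p})\,ds$ converges, so a change of variables shows that the first term of $\Delta(N)$ is $\ll N^{1/p}$. So is the second, by the bound on $g$, and the result follows.

In part (b) take $\tau(N)=\Psi(\lceil N/2\rceil)$, which satisfies $\sum Nu(\tau(N))^2<\infty$. Since $\omega(v)\ll v$ and $g(N)\ll N$, we have $\Delta(N)\ll NF(\tau(N))\ll N\tau(N)^{1-p}$. Hence $\Delta(2^{k+1})/\Psi(2^k)\ll\psi(2^k)^{-p}$, and Theorem \ref{thmgeneral} applies. Its main term is $\ll\Psi(N)\psi(N)^{-p}=o(\Psi(N))$.

\section{Proof of Theorem \ref{thmexamples}}
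Write $u(t)=\nu((t,\infty))$. For part (c) take an independent sequence with law $\nu$. Given $\lambda>0$, consider the event that two of the terms with $2^k\le n<2^{k+1}$ exceed $\lambda2^{(k+1)/p}\psi(2^{k+1})$. These events are independent, with probabilities $\gg_\lambda\psi(2^{k+1})^{-2p}$, so almost surely infinitely many occur. This proves (c), and from now on $1\le p<2$.

We begin with a general construction. Let $0=b_0<b_1<\cdots$ tend to infinity, with $u(b_1)\le1/3$. Put $I_i=(b_{i-1},b_i]$ and $w_i=\nu(I_i)/\nu((0,b_i])$, so that $\sum_{i\ge2}w_i\le1/2$. Let $\nu_i$ be the probability measure with
\[\nu_i(j)=\frac{\nu(j)}{\nu((0,b_i])}\quad(j\in I_i),\qquad\nu_i(0)=1-w_i.\]
We will define independent stationary sequences $Y^{(i)}=(Y_n^{(i)})_{n\ge0}$ with marginals $\nu_i$. Certain intervals $I_i$, with $i\ge2$, are declared \emph{active}. For the others $Y^{(i)}$ is an independent sequence, and we set $\theta_i=0$ and $\ell_i=1$. Each active interval comes with an integer $\ell_i\ge2$, a number $0\le\theta_i\le1$, and a random variable $R_i\in\{0,\dots,\ell_i\}$ satisfying
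\begin{equation}\label{moments}
\E R_i=\ell_iw_i,\qquad\E R_i(R_i-1)=(1+\theta_i)\ell_i(\ell_i-1)w_i^2.
\end{equation}
A \emph{short word} is one sample from $\nu_i$. A \emph{long word} has length $\ell_i$. It is formed by choosing $R_i$ positions uniformly at random, filling them with independent samples from $\nu(\,\cdot\mid I_i)$, and putting $0$ elsewhere. (Any auxiliary variable used to generate $R_i$ is recorded as part of the word.) We concatenate independent words, each long or short with probability $1/2$. The current word and the position within it form a finite irreducible Markov chain, which is aperiodic because of the short words. We let $Y^{(i)}$ be the sequence of letters read from the stationary version of this chain. Finally let $(X,\mu,T)$ be the product of all the resulting shifts, and let $f=\max_iY_0^{(i)}$, which is finite a.e.

\begin{lemma}\label{lemprocess}
The system is mixing and $f$ has distribution $\nu$. If every $\theta_i$ is $0$ then the $f\circ T^n$ are pairwise independent. If $\theta_i\le\gamma(\ell_i)/8$ for all $i$ then the level sets of $f$ satisfy \eqref{hyp1}.
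\end{lemma}
\begin{proof}
Each factor is mixing, hence so is the product. For $j\in I_i$ the event $\{f=j\}$ says that $Y_0^{(i)}=j$ and $Y_0^{(l)}=0$ for all $l>i$. Its probability is $\nu_i(j)\prod_{l>i}(1-w_l)$, which telescopes to $\nu(j)$.

Conditionally on the word boundaries, the words of $Y^{(i)}$ are independent and every letter has law $\nu_i$. Let $\pi_i(n)$ be the probability that the times $0$ and $n\ge1$ lie in the same word, so that $\pi_i(n)=0$ for $n\ge\ell_i$. By \eqref{moments}, the quantity
\[\frac{\mu\{Y_0^{(i)}=j,\ Y_n^{(i)}=j'\}}{\nu_i(j)\nu_i(j')}-1\]
equals $\theta_i\pi_i(n)$ times $1$, $-w_i/(1-w_i)$ or $w_i^2/(1-w_i)^2$, according as none, one or both of $j,j'$ are zero. This proves the claim about pairwise independence.

Now let $j,j'$ lie in the support of $\nu$, with $\max(j,j')\in I_i$. The ratio $\mu\{f=j,\ f\circ T^n=j'\}/(\nu(j)\nu(j'))$ is a product over the sequences $Y^{(l)}$, and the factors with $l<i$ equal $1$. Put $\beta_i=1$ and $\beta_l=4w_l^2$ for $l>i$, so that $\sum_{l\ge i}\beta_l\le2$. Since $e^y\le1+4y$ on $[0,2]$,
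\begin{equation}\label{ratio}
\frac{\mu\{f=j,\ f\circ T^n=j'\}}{\nu(j)\nu(j')}\le\prod_{l\ge i}\big(1+\beta_l\theta_l\pi_l(n)\big)\le1+4\sum_{l\ge i}\beta_l\theta_l\pi_l(n).
\end{equation}
Summing over $n\le N$ bounds the left side of \eqref{hyp1} by $8\sup_l\theta_l\min(N,\ell_l)$. This is at most $g(N)$, because $\gamma(\ell)\min(N,\ell)\le g(N)$ by the monotonicity of $g$ and $\gamma$.
\end{proof}

For an active interval $I_i=(a,b]$ we drop the index $i$, and we write $V_n=\max_{l<i}Y_n^{(l)}$. This has law $\nu(\,\cdot\mid(0,a])$, so
\[\E V_n\ge F(a)-au(a)\qquad\text{and}\qquad\E V_n^2\ll a^{2-p}.\]

\begin{lemma}\label{lemlower}
Suppose that to each active interval we attach an integer $N$, a number $D>0$, and an event $B$ determined by its own Markov chain, in such a way that
\begin{equation}\label{twosums}
\sum\mu(B)=\infty\qquad\text{and}\qquad\sum\frac{\mu(B)}{D^2}\Var\Big(\sum_{n<N}V_n\Big)<\infty,
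\end{equation}
the sums being over active intervals. Then almost surely infinitely many of the events $B$ occur, and along the corresponding intervals we have, for every $r$,
\[S_N^{(r)}\ge NF(a)+\sum_{n<N}(Y_n-a)_+-Nau(a)-rb-o(D).\]
\end{lemma}
\begin{proof}
The events are independent, so infinitely many occur. Since $B$ is independent of $(V_n)$, the second condition says that $\sum1_BD^{-2}(\sum_{n<N}V_n-N\E V_0)^2$ is integrable. Its terms therefore tend to $0$ a.e. It remains to note that $\min(f\circ T^n,b)\ge V_n+(Y_n-a)_+$, and that $S_N^{(r)}\ge\sum_{n<N}\min(f\circ T^n,b)-rb$ by \eqref{layer}.
\end{proof}

In each case below we start from a divergent series $\sum x_m$ of positive terms. Put $x_m'=\min(x_m,1)$ and $y_m=x_m'/(x_1'+\dots+x_m')$. By the Abel--Dini theorem,
\[\sum y_m=\infty,\qquad\sum y_m^2<\infty,\qquad x_m/y_m\to\infty.\]
Let $\M$ be the set of sufficiently large $m$ with $y_m\ge m^{-2}$, so that $\sum_{m\in\M}y_m=\infty$. We specify only the active intervals, the gaps between them being inactive.

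The pairwise independent examples use the following choice of $R$. Let $\ell=\lfloor1/w\rfloor$, let $2\le d\le\ell$ be an integer, and put
\[\PP(R=d)=\sigma=\frac{\ell(\ell-1)w^2}{d(d-1)},\qquad\PP(R=1)=\ell w-d\sigma,\qquad\PP(R=0)=1-\ell w+(d-1)\sigma.\]
These numbers are non-negative, \eqref{moments} holds with $\theta=0$, and $\sigma\asymp d^{-2}$. Let
\[\zeta=\frac1{u(a)-u(b)}\int_a^b(u(t)-u(b))\,dt\]
be the mean excess over $a$ of a non-zero letter. Let $B$ be the event that the first word starting at a time $\ge0$ is long, has $R=d$, and has non-zero letters whose excesses over $a$ sum to at least $d\zeta/2$. Each excess has variance at most $b\zeta$, so by Chebyshev's inequality the last requirement fails with conditional probability at most $4b/(d\zeta)$. The word in question lies in $[0,2\ell)$. Thus with $N=2\ell$,
\begin{equation}\label{cluster}
\mu(B)\asymp d^{-2}\quad\text{if }b=o(d\zeta),\qquad\text{and}\qquad\sum_{n<N}(Y_n-a)_+\ge d\zeta/2\quad\text{on }B.
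\end{equation}
We will have $N\asymp a^p$, and then pairwise independence gives $\Var(\sum_{n<N}V_n)\ll a^2$.

\emph{Part (a), when the first series in \eqref{test2} diverges.} Take $x_m=m2^m/\psi_{m+1}^2$. For $m\in\M$ let $\Lambda=2^{\lfloor m/4\rfloor}$, and make the intervals
\[(a,b]=(P_m\Lambda^j,P_m\Lambda^{j+1}],\qquad0\le j<\lfloor2^m/m\rfloor,\]
active. They lie in $(P_m,P_m^{5/4}]$. Use the choice of $R$ just described, with
\[d=\left\lceil\left(\frac{2^m}{my_m}\right)^{1/2}\right\rceil,\qquad D=Nmd.\]
Here $w\asymp1/a$, $N\asymp a$, $N\le P_{m+1}$ and $\zeta\asymp a\log\Lambda\asymp am$. Also $(2^m/m)^{1/2}\le d\le2^m$, so $\Lambda\le d\le\ell$ and $b=o(d\zeta)$. By \eqref{cluster} the first sum in \eqref{twosums} is $\gg\sum_{m\in\M}y_m=\infty$, and the second is $\ll\sum_{m\in\M}2^md^{-4}<\infty$. We have $F(a)=F(N)+O(1)$, $au(a)\ll1$ and $b=o(D)$. So Lemma \ref{lemlower} and \eqref{cluster} show that almost surely $S_N^{(r)}-NF(N)\gg D$ for infinitely many active intervals. Finally
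\[\frac D{N\psi(N)}\ge\frac{md}{\psi_{m+1}}\ge(x_m/y_m)^{1/2}\to\infty.\]

\emph{Part (a), when the second series in \eqref{test2} diverges.} Take $x_m=4^m\gamma_m/\psi_m^2$. For $m\in\M$ make $(a,b]=(P_{m-1},P_m]$ active, and put
\[\ell=P_m,\quad N=\ell/2,\quad\theta=\frac{\gamma_m}{8\kappa},\quad h=\left(\frac{\theta(1-y_m)}{y_m}\right)^{1/2},\quad D=N2^mh.\]
Then $h\le m$, and $D/(N\psi_m)\asymp(x_m/y_m)^{1/2}\to\infty$. In particular $2^mh\to\infty$.

Let $\xi$ equal $1+h$ with probability $y_m$, and $1-hy_m/(1-y_m)$ otherwise. It is non-negative, with mean $1$ and variance $\theta$, and $\xi w\le1$ because $w\ll1/P_{m-1}$. Given $\xi$, let $R$ be binomial with parameters $\ell$ and $\xi w$. Then \eqref{moments} holds, and Lemma \ref{lemprocess} gives \eqref{hyp1}. Given $\xi$, the letters of a long word are independent, and each $j\ne0$ appears with probability $\xi\nu_i(j)$.

Let $\eta=\E(Y_0-a)_+$, so that $\eta\asymp2^m$ and $\eta\ge F(b)-F(a)-bu(b)$. Let $B$ be the event that the times $0,\dots,N-1$ lie in a single long word with $\xi=1+h$, and that
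\[\sum_{n<N}(Y_n-a)_+\ge(1+h/2)N\eta.\]
The first requirement has probability at least $y_m/3$. Given it, the sum has mean $(1+h)N\eta$ and variance $\ll(1+h)Nb$. So the second requirement fails with conditional probability $\ll(1+h)/(2^mh)^2\to0$, and $\mu(B)\gg y_m$.

All words belonging to lower intervals have length at most $a$, so $V_n$ and $V_{n'}$ are independent when $|n-n'|\ge a$. For other $n\ne n'$, the proof of \eqref{ratio} bounds their covariance by $8(\E V_0)^2\ll4^m$. Hence $\Var(\sum_{n<N}V_n)\ll Na4^m\ll N^24^m/P_{m-1}$, and \eqref{twosums} holds. Since $b=2N$ and $N=o(D)$, Lemma \ref{lemlower} shows that almost surely, for infinitely many $m$,
\[S_N^{(r)}\ge NF(b)+hN\eta/2-o(D),\]
and so $S_N^{(r)}-NF(N)\gg D$. As $\psi(N)\le\psi_m$, this completes the proof of (a).

\emph{Part (b).} Fix $\Lambda>2$ so large that $u(\Lambda t)\le u(2t)/2$ for all $t\ge1$. For the interval $(a,b]=(\Lambda^m,\Lambda^{m+1}]$ we then have $w\asymp a^{-p}$ and $\zeta\asymp a$. Hence $N=2\lfloor1/w\rfloor$ satisfies $N\asymp a^p$, say $N\le C\Lambda^{mp}$. Take $x_m=\psi(\lceil C\Lambda^{mp}\rceil)^{-2}$, which has divergent sum. For $m\in\M$ make this interval active, using the pairwise independent choice of $R$ with $d=\lceil y_m^{-1/2}\rceil$, and let $D=da$. Then $d\to\infty$ and $d\le m\le\ell$, so \eqref{cluster} applies. The first sum in \eqref{twosums} is $\gg\sum_{m\in\M}y_m=\infty$, and the second is $\ll\sum y_m^2<\infty$. The quantities $Nau(a)$, $b$ and $N(\int f\,d\mu-F(a))$ are all $O(a)=o(D)$. By Lemma \ref{lemlower}, almost surely there are infinitely many $m$ for which
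\[S_N^{(r)}-N\int_Xf\,d\mu\gg da\gg N^{1/p}\psi(N)(x_m/y_m)^{1/2}.\]
Since $x_m/y_m\to\infty$, the proof of Theorem \ref{thmexamples} is complete.

\end{document}
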